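\documentclass[11pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclarePairedDelimiter{\card}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\set}{\{}{\}}
\DeclarePairedDelimiter{\floor}{\lfloor}{\rfloor}
\DeclareMathOperator{\supp}{supp}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fviz}{f_{\mathrm{viz}}}
\newcommand{\Iviz}{I_{\mathrm{viz}}}
\newcommand{\lmin}{\ell_{\min}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\numberwithin{equation}{section}

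\title{The Degree of Sum-of-Squares Certificates for Vizing's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Gaar, Krenn, Margulies and Wiegele encoded Vizing's conjecture for graphs
  of orders $n_\cG$, $n_\cH$ and domination numbers $k_\cG=n_\cG-c$,
  $k_\cH=n_\cH-d$ as a sum-of-squares problem. For $c=0$ they found
  certificates of degree~$d$ when $d\le4$, and conjectured that these exist
  for all~$d$. We prove their conjecture and show that the minimum degree
  is in fact $\floor{d/2}+1$ for $d\ge1$.

  For arbitrary parameters, we show that there is a certificate of degree
  at most $\frac32cd+2(c+d)+1$ whenever there is one at all, however large
  the graphs are. The product term is necessary: for fixed~$c$, every
  certificate has degree at least $(1-o(1))(c+1)d/2$ as
  $k_\cH,d\to\infty$. This lower bound is asymptotically attained if
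  $k_\cG=1$ or $c\le1$.
\end{abstract}

\section{Introduction}

A sum-of-squares certificate proves a polynomial inequality by means of an
algebraic identity. Certificates of a given degree can be searched for by
semidefinite programming, and the size of the program grows quickly with
that degree. The minimum degree is therefore the basic measure of how well
the method suits a combinatorial problem.

Vizing's conjecture~\cite{vizing} asserts that the domination number is
supermultiplicative under Cartesian products. Gaar, Krenn, Margulies and
Wiegele~\cite{GKMW} turned it into one sum-of-squares problem for each
choice of the orders $n_\cG$, $n_\cH$ and the domination numbers $k_\cG$,
$k_\cH$ of the two factors. Write
\begin{equation*}
  c=n_\cG-k_\cG \qquad\text{and}\qquad d=n_\cH-k_\cH .
\end{equation*}
They obtained certificates of degree $d$ for $c=0$ and $d\le4$, and of
degree~$2$ for $c=d=1$ and $n_\cH\le3$. They conjectured that the first
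family extends to all~$d$, proposed $k_\cG=1$ as the next case, and asked
for a general relation between the parameters and the degree.

In this paper we give such a relation. We prove that the minimum
degree~$\lmin$, whenever it is finite, satisfies
\begin{equation*}
  \lmin\le \tfrac32cd+2(c+d)+1 .
\end{equation*}
We also prove that
\begin{equation*}
  \lmin\ge (1-o(1))\,\frac{(c+1)d}{2}
  \qquad\text{for fixed $c$ and $k_\cH,d\to\infty$,}
\end{equation*}
so in this range the two bounds differ by a factor of at most $4+o(1)$. For
$k_\cG=1$ and for $c\le1$ we construct certificates that meet the lower
bound asymptotically. For $c=0$ we prove the conjecture of~\cite{GKMW} and
determine $\lmin$ exactly. The lower bound is the hardest of these results.
It shows that the degree is not $O(n_\cG+n_\cH)$ even for $k_\cG=1$, where
Vizing's inequality is elementary.

Section~\ref{sec:back} fixes the notation and reviews earlier work.
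Section~\ref{sec:main} states the main theorem and a first lower bound.
Certificates for particular parameters are constructed in
Section~\ref{sec:special}, and for arbitrary parameters in
Section~\ref{sec:general}. Section~\ref{sec:lower} proves the main lower
bound, and Section~\ref{sec:conc} lists what remains open.

\section{Background and Definitions}\label{sec:back}

This section describes the model of~\cite{GKMW} and some standard facts on
polynomials in boolean variables.

\subsection{Definitions around the Vizing Ideal}

A set $D$ of vertices \emph{dominates} a graph $G$ if it meets every closed
neighborhood, and $\gamma(G)$ is the least size of such a set. In the
Cartesian product $G\Box H$, two vertices $gh$ and $g'h'$ are adjacent if
they agree in one coordinate and are adjacent in the other. Vizing's
inequality is $\gamma(G\Box H)\ge\gamma(G)\gamma(H)$.

Let $1\le k_\cG\le n_\cG$. Fix a set $V(\cG)$ of size $n_\cG$ and a subset
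$D_\cG$ of size~$k_\cG$. The class $\cG$ consists of the graphs on $V(\cG)$
in which $D_\cG$ is a minimum dominating set. The class $\cH$ is defined in
the same way. Let $\cV$ be the set of triples $(G,H,D)$ where $G\in\cG$,
$H\in\cH$, and $D$ dominates $G\Box H$. We view a triple as a $0/1$ vector
whose coordinates $e_{gg'}$, $e_{hh'}$ and $x_{gh}$ indicate the edges
of~$G$, the edges of~$H$ and the elements of~$D$. Set
\begin{equation*}
  \fviz=\sum_{g\in V(\cG)}\sum_{h\in V(\cH)}x_{gh}-k_\cG k_\cH .
\end{equation*}
All polynomials have real coefficients. The ideal $\Iviz$
of~\cite[Section~3]{GKMW} is radical and has variety~$\cV$. Hence two
polynomials are congruent modulo $\Iviz$ exactly if they agree on~$\cV$.

\begin{definition}
  A polynomial $f$ is \emph{$\ell$-sos on} a set $\cW\subseteq\cV$ if there
  is a vector $s$ of polynomials of degree at most $\ell$ such that
  $f=\norm{s}^2=\sum_i s_i^2$ on~$\cW$. If $f=\fviz$ and $\cW=\cV$, we call
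  $s$ a \emph{certificate}. We write $\lmin$ for the least degree of a
  certificate, with $\lmin=\infty$ if there is none.
\end{definition}

By~\cite[Section~3]{GKMW}, a certificate exists if and only if Vizing's
inequality holds for all $G\in\cG$ and $H\in\cH$.

\subsection{Historical Notes}

We use two results from graph theory. Ore~\cite{ore} showed that a graph of
order $n$ without isolated vertices has domination number at most~$n/2$.
Sun~\cite{sun} proved Vizing's inequality when one factor has domination
number at most~$3$. For arbitrary factors, Clark and Suen~\cite{CS} proved
the inequality up to a factor~$1/2$, and Steiner~\cite{steiner} was the
first to improve this constant. See~\cite{survey} for a survey.

After~\cite{GKMW}, the sum-of-squares approach was continued by Gaar and
Siebenhofer~\cite{GS}. For $k_\cG=k_\cH=1$ they computed a Gr\"obner basis
of~$\Iviz$, deduced the lower bound $(n_\cG+n_\cH-1)/2$ on the degree, and
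found certificates for $n_\cG+n_\cH\le15$. For general parameters they
noted that a finite $\lmin$ is at most the number
$n_\cG n_\cH+\binom{n_\cG}{2}+\binom{n_\cH}{2}$ of variables.

\subsection{Functions on the Boolean Cube}

We identify the subsets of a finite set $E$ with their indicator vectors.
For a scalar or vector valued function $F$ on these subsets, M\"obius
inversion reads
\begin{equation*}
  \widehat F(U)=\sum_{Y\subseteq U}(-1)^{\card{U\setminus Y}}F(Y),
  \qquad
  F(Y)=\sum_{U\subseteq Y}\widehat F(U).
\end{equation*}
If $F$ is a polynomial of degree at most~$w$, then $\widehat F(U)=0$ for
$\card U>w$. For a scalar polynomial of this degree it follows that
\begin{equation}\label{eq:extrapolate}
  \card{F(E)}\le 3^{\card E}\max_{\card Y\le w}\card{F(Y)} .
\end{equation}

\section{The Degree as a Function of the Parameters}\label{sec:main}

We can now state our main result. Recall that $c=n_\cG-k_\cG$ and
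$d=n_\cH-k_\cH$.

\begin{theorem}\label{thm:main}
  There is an absolute constant $C$ such that the following hold.
  \begin{enumerate}[label=\textup{(\alph*)}]
  \item If Vizing's inequality holds for all $G\in\cG$ and $H\in\cH$, then
    \begin{equation*}
      \lmin\le\floor{3cd/2}+2(c+d)+1 .
    \end{equation*}
    This bound is unconditional if $\min\set{c,d,k_\cG,k_\cH}\le3$.
  \item If $0<\varepsilon<1$ and
    $\min\set{k_\cH,d}\ge\exp\bigl(C(c+1)^2/\varepsilon\bigr)$, then
    \begin{equation*}
      \lmin\ge(1-\varepsilon)\,\frac{(c+1)d}{2}.
    \end{equation*}
  \item If $k_\cG=1$ or $c\le1$, then $\lmin\le(c+1)(\floor{d/2}+1)+1$.
    In these cases $\lmin=(1+o(1))(c+1)d/2$ for fixed $c$ and
    $k_\cH,d\to\infty$.
  \item If $c=0$ and $d\ge1$, then $\lmin=\floor{d/2}+1$.
  \end{enumerate}
\end{theorem}

Part~(d) and the upper bound in~(c) are proved in
Section~\ref{sec:special}, part~(a) in Section~\ref{sec:general} and
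part~(b) in Section~\ref{sec:lower}. We first extend the lower bound
of~\cite{GS} to all domination numbers.

\begin{proposition}\label{prop:linear}
  If $c+d\ge1$, then $\lmin\ge\floor{(c+d)/2}+1$.
\end{proposition}

\begin{proof}
  Let $G\in\cG$ consist of a clique $K_{c+1}$ and $k_\cG-1$ isolated
  vertices, and let $H\in\cH$ consist of $K_{d+1}$ and $k_\cH-1$ isolated
  vertices. Then $G\Box H$ has $k_\cG k_\cH$ components. One of them is
  $K_{c+1}\Box K_{d+1}$, with vertex set~$E$, and the others are cliques.
  For $Y\subseteq E$ let $D_Y$ consist of $E\setminus Y$ and one fixed
  vertex from each other component. Closed neighborhoods in $E$ have size
  $c+d+1$, so $D_Y$ is dominating if $\card Y\le c+d$.

  Suppose that $s$ is a certificate of degree at most $(c+d)/2$. Evaluating
  $\norm s^2-\fviz$ at $(G,H,D_Y)$ gives a polynomial in $Y$ of degree at
  most $c+d$ that vanishes for $\card Y\le c+d$. By~\eqref{eq:extrapolate}
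  it vanishes at $Y=E$. But there $\fviz=-1$, a contradiction.
\end{proof}

\section{Exact Certificates for Particular Parameters}\label{sec:special}

In this section we treat the cases $k_\cG=n_\cG$, $k_\cG=n_\cG-1$ and
$k_\cG=1$ with $\cH$ arbitrary, and then the case of small domination
numbers.

\subsection{Auxiliary Results}

The first lemma is the non-negative interpolation on equally spaced levels
of Fawzi, Saunderson and Parrilo~\cite{FSP}. We include the short proof.

\begin{lemma}\label{lem:interpolation}
  Let $f$ be a polynomial of degree at most $w$ whose values on $\cW$ lie
  in $\set{0,1,\dots,r}$. Then $f$ is $w(\floor{r/2}+1)$-sos on~$\cW$.
\end{lemma}

\begin{proof}
  Replacing $r$ by $r+1$ if necessary, we may assume that $r$ is odd. Let
  $\rho(y)=\prod_{j=1}^r(1-y/j)$. Then $\rho(y)>1$ for $y<0$ and
  $\rho(y)<0$ for $y>r$. For $y\in[i,i+1]$ with an integer $0\le i<r$ we
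  have $\card{\rho(y)}\le i!\,(r-i)!/r!\le1$. Hence $y(1-\rho(y))$ is
  non-negative on~$\R$, so it is a sum of squares of polynomials of degree
  at most $(r+1)/2$. It equals $y$ on $\set{0,\dots,r}$, and we substitute
  $y=f$.
\end{proof}

\begin{lemma}\label{lem:cases}
  Suppose that $\cV$ is partitioned into sets whose indicator functions are
  given by polynomials of degree at most~$w$. If $f$ is $\ell$-sos on each
  of these sets, then $f$ is $(\ell+w)$-sos on~$\cV$.
\end{lemma}

\begin{proof}
  Multiply the polynomials for each set by the indicator of that set.
\end{proof}

\begin{lemma}\label{lem:projection}
  Let $T\subseteq V(\cG)$. The polynomial
  $\sum_{g\in T}\sum_{h\in V(\cH)}x_{gh}-k_\cH$ is
  $\card T(\floor{d/2}+1)$-sos on the set of those $(G,H,D)\in\cV$ for
  which $T$ contains a closed neighborhood of~$G$.
\end{lemma}

\begin{proof}
  Order $T$ and put $y_h=\prod_{g\in T}(1-x_{gh})$. The polynomial equals
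  \begin{equation*}
    \sum_{h}\sum_{g\in T}
    x_{gh}\Bigl(1-\prod_{g'\in T,\ g'<g}(1-x_{g'h})\Bigr)
    +\Bigl(d-\sum_h y_h\Bigr).
  \end{equation*}
  Each term of the double sum has values in $\set{0,1}$ and so equals its
  own square. Let $T$ contain the closed neighborhood of~$g_0$. As every
  vertex $g_0h$ is dominated, the set $\set{h\colon y_h=0}$ dominates~$H$.
  Thus the last bracket has values in $\set{0,\dots,d}$, and
  Lemma~\ref{lem:interpolation} applies to it.
\end{proof}

\subsection{Certificates for \texorpdfstring{$k_\cG=n_\cG$}{kG=nG}}

Let $\sigma_{g,i}$ be the elementary symmetric polynomial of degree $i$ in
the variables $x_{gh}$, $h\in V(\cH)$. The conjecture
in~\cite[Section~5.5]{GKMW} says that for $k_\cG=n_\cG$ there is a
certificate of the form
\begin{equation}\label{eq:form}
  s_g=\sum_{i=0}^d\alpha_i\sigma_{g,i}\qquad\text{for $g\in V(\cG)$.}
\end{equation}

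\begin{theorem}\label{thm:czero}
  Let $k_\cG=n_\cG$. The polynomials~\eqref{eq:form} are a certificate if
  and only if $p(y)=\sum_{i=0}^d\alpha_i\binom yi$ satisfies
  \begin{equation}\label{eq:values}
    p(k_\cH+j)=\pm\sqrt j\qquad\text{for $0\le j\le d$.}
  \end{equation}
  So there are exactly $2^d$ certificates of this form. Moreover,
  $\lmin=\floor{d/2}+1$ if $d\ge1$.
\end{theorem}

\begin{proof}
  The only graph in $\cG$ has no edges. Hence $D$ is dominating if and only
  if $\set{h\colon gh\in D}$ dominates $H$ for every~$g$. On $\cV$ we have
  $s_g=p(\sigma_{g,1})$ and $\fviz=\sum_g(\sigma_{g,1}-k_\cH)$, where every
  summand lies in $\set{0,\dots,d}$. Therefore~\eqref{eq:values} is
  sufficient. To see that it is necessary, take $D=V(\cG)\times D'$ with
  $D'\supseteq D_\cH$ of size $k_\cH+j$. Each choice of signs determines
  exactly one~$p$. Finally, Lemma~\ref{lem:interpolation} applied to each
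  summand gives $\lmin\le\floor{d/2}+1$, and Proposition~\ref{prop:linear}
  gives equality.
\end{proof}

\begin{remark}
  Taking the $d$th difference in~\eqref{eq:values} gives
  $\alpha_d=\sum_{j=1}^d\pm\binom dj\sqrt j$. This answers the two questions
  at the end of~\cite[Section~5.5]{GKMW}. The count $2^d$ suggested there is
  correct. The suggested formula for $\alpha_d$ fails at $d=5$, where it
  gives $\sqrt3$ the coefficient $9$ in place of~$\pm10$.
\end{remark}

\subsection{Certificates for \texorpdfstring{$k_\cG=1$}{kG=1} and for
  \texorpdfstring{$k_\cG=n_\cG-1$}{kG=nG-1}}

\begin{theorem}\label{thm:cone}
  If $k_\cG=1$, then $\lmin\le n_\cG(\floor{d/2}+1)$. If $k_\cG=n_\cG-1$,
  then $\lmin\le2\floor{d/2}+3$.
\end{theorem}

\begin{proof}
  The first claim is Lemma~\ref{lem:projection} with $T=V(\cG)$.

  Let $k_\cG=n_\cG-1$. A graph of order $n_\cG$ with at least two edges has
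  domination number at most $n_\cG-2$. So every $G\in\cG$ has exactly one
  edge, and the variables $e_{gg'}$ are the indicators of a partition
  of~$\cV$. On each part $G$ is fixed and has $k_\cG$ components, each with
  at most two vertices. Summing Lemma~\ref{lem:projection} over the
  components shows that $\fviz$ is $2(\floor{d/2}+1)$-sos on this part. Now
  apply Lemma~\ref{lem:cases}.
\end{proof}

In particular, degree $3$ suffices for $c=d=1$ and all orders. This covers
the case $n_\cH\ge4$, for which no certificate was obtained
in~\cite[Section~6.3]{GKMW}.

\subsection{Certificates for Small Domination Numbers}

The next result shows that Theorem~\ref{thm:main}(b) needs a hypothesis
on~$k_\cH$. It also shows that the lower bound of~\cite{GS} is attained for
all orders.

\begin{theorem}\label{thm:small}
  If $n_\cG+n_\cH\ge3$ and $k_\cG k_\cH(n_\cG+n_\cH-1)\le n_\cG n_\cH$, then
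  \begin{equation*}
    \floor*{\frac{n_\cG+n_\cH-k_\cG-k_\cH}{2}}+1
    \le\lmin\le\floor*{\frac{n_\cG+n_\cH}{2}} .
  \end{equation*}
  For $k_\cG=k_\cH=1$ the second hypothesis always holds and the two bounds
  coincide.
\end{theorem}

\begin{proof}
  The hypotheses exclude $c=d=0$, so the lower bound is
  Proposition~\ref{prop:linear}. Let $r=n_\cG+n_\cH-1$, and let $\tau_{gh}$
  be the sum of the $r$ variables $x_{g'h'}$ with $g'=g$ or $h'=h$. Then
  $\tau_{gh}-1\in\set{0,\dots,r-1}$ on~$\cV$, and
  \begin{equation*}
    \fviz=\frac1r\sum_{g,h}(\tau_{gh}-1)
    +\Bigl(\frac{n_\cG n_\cH}{r}-k_\cG k_\cH\Bigr).
  \end{equation*}
  The constant is non-negative, and Lemma~\ref{lem:interpolation} applies to
  the other terms.
\end{proof}

\section{Exact Certificates for Arbitrary Parameters}\label{sec:general}

By Ore's theorem, all but at most $2d$ vertices of a graph in $\cH$ are
isolated. Which vertices these are depends on the edge variables. In this
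section we show that they can be identified in degree~$2d$, and we deduce
Theorem~\ref{thm:main}(a).

\subsection{Auxiliary Results: Detecting Isolated Vertices}

\begin{lemma}\label{lem:isolated}
  For each $S\subseteq D_\cH$ there is a polynomial of degree at most $2d$
  whose value at $H\in\cH$ is $1$ if $S$ is the set of non-isolated vertices
  in~$D_\cH$, and $0$ otherwise.
\end{lemma}

\begin{proof}
  For $U\subseteq D_\cH$ and $h\notin D_\cH$ let
  $\deg_U(h)=\sum_{v\in U}e_{hv}$, and put
  \begin{equation*}
    \iota_U=\prod_{h\notin D_\cH}
    \bigl(1-\deg_U(h)\bigr)\bigl(1-\tfrac12\deg_U(h)\bigr).
  \end{equation*}
  This polynomial has degree at most~$2d$. It equals $1$ if all vertices of
  $U$ are isolated. We claim that it vanishes otherwise.

  Suppose that $v\in U$ is not isolated and $\iota_U\ne0$. Then every
  $\deg_U(h)$ is either $0$ or at least~$3$. The vertex $v$ has a neighbor
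  $h\notin D_\cH$, since otherwise $D_\cH\setminus\set v$ would
  dominate~$H$. Choose two neighbors $v_1,v_2\in U$ of~$h$. Every vertex
  outside $D_\cH$ that is adjacent to $v_1$ or $v_2$ also has a neighbor in
  $U\setminus\set{v_1,v_2}$. Hence
  $(D_\cH\setminus\set{v_1,v_2})\cup\set h$ dominates~$H$. This contradicts
  $\gamma(H)=k_\cH$ and proves the claim.

  By inclusion--exclusion,
  $\sum_{T\subseteq S}(-1)^{\card{S\setminus T}}\iota_{D_\cH\setminus T}$ is
  the required polynomial.
\end{proof}

\subsection{The General Upper Bound}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
  By Theorem~\ref{thm:czero} and symmetry we may assume $c,d\ge1$. Let $G'$
  and $H'$ arise from $G$ and $H$ by deleting the isolated vertices, all of
  which lie in $D_\cG$ and~$D_\cH$. Partition $\cV$ according to the pair
  $(V(G'),V(H'))$. By Lemma~\ref{lem:isolated}, applied to both classes, the
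  indicators of the parts have degree at most $2(c+d)$.

  Fix a non-empty part. On it $\kappa=\gamma(G')=\card{V(G')}-c$ and
  $\kappa'=\gamma(H')=\card{V(H')}-d$ are constant, and Ore's theorem gives
  $\kappa\le c$ and $\kappa'\le d$. We have
  \begin{multline*}
    \fviz=\sum_{g\notin V(G')}\Bigl(\sum_{h\in V(\cH)}x_{gh}-k_\cH\Bigr)
    +\sum_{h\notin V(H')}\Bigl(\sum_{g\in V(G')}x_{gh}-\kappa\Bigr)\\
    +\Bigl(\sum_{g\in V(G')}\sum_{h\in V(H')}x_{gh}-\kappa\kappa'\Bigr).
  \end{multline*}
  The brackets correspond to copies of $H$, of $G'$ and of $G'\Box H'$, and
  $G\Box H$ is the disjoint union of these graphs. The brackets of the first
  two kinds have values in $\set{0,\dots,d}$ and $\set{0,\dots,c}$. They can
  all be made zero by changing $D$ outside $G'\Box H'$. Since $\fviz\ge0$
  on~$\cV$, the last bracket is therefore non-negative. It is at most
  $(\kappa+c)(\kappa'+d)-\kappa\kappa'\le3cd$. By
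  Lemma~\ref{lem:interpolation}, $\fviz$ is $(\floor{3cd/2}+1)$-sos on the
  part, and Lemma~\ref{lem:cases} gives the bound.

  If $\min\set{c,d,k_\cG,k_\cH}\le3$, then $\min\set{\kappa,\kappa'}\le3$.
  In this case the last bracket is non-negative by Sun's theorem.
\end{proof}

\section{A Lower Bound of Order \texorpdfstring{$(c+1)d$}{(c+1)d}}
\label{sec:lower}

In this section we prove Theorem~\ref{thm:main}(b). Throughout, $m=c+1$. As
in Proposition~\ref{prop:linear}, we want to extend the identity
$\fviz=\norm s^2$ to a point outside $\cV$ where $\fviz$ is negative. This
time the graph $H$ varies, and the identity is extended only up to an
exponentially small error. We first extend it in the edge variables, and
then in the variables~$x_{gh}$.

\subsection{A Family of Points in the Variety}

Let $q$ and $N$ be positive integers, and let $A$ and $Q$ be disjoint sets
with $\card A=q$ and $\card Q=2mq$. We write $[N]=\set{1,\dots,N}$.

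\begin{definition}\label{def:W}
  Let $W$ be the set of pairs $(Z,X)$ of families $Z=(Z_b)_{b\in[N]}$ and
  $X=(X_b)_{b\in[N]}$, with $Z_b\subseteq A\cup Q$ and $X_b\subseteq[m]$,
  such that
  \begin{enumerate}[label=\textup{(W\arabic*)},leftmargin=*]
  \item every $Z_b$ is non-empty, and $Z_b$ meets $A$ whenever
    $X_b=\emptyset$;
  \item for all but at most $q$ elements $v\in Q$ there is a $b$ with
    $Z_b=\set v$.
  \end{enumerate}
  We put $\card X=\sum_b\card{X_b}$ and
  $\supp X=\set{b\colon X_b\ne\emptyset}$.
\end{definition}

Polynomials in $(Z,X)$ are polynomials in the indicator vectors of the sets
$Z_b$ and~$X_b$.

\begin{lemma}\label{lem:embedding}
  Let $d=N+2q+2mq^2$ and $k_\cH\ge(2m+1)q$. If there is a certificate of
  degree at most~$\ell$, then there is a vector $s$ of polynomials in
  $(Z,X)$ of degree at most $\ell$ with $\norm s^2=\card X-q$ on~$W$.
\end{lemma}

\begin{proof}
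  We assign a triple $(G,H,D)\in\cV$ to every $(Z,X)\in W$. The graph
  $G\in\cG$ is a clique on $[m]$ together with $k_\cG-1$ isolated vertices.
  Let $A'$ be a further set of size~$q$. The graph $H$ consists of
  \begin{itemize}[noitemsep]
  \item a clique on $Q\cup A\cup A'$,
  \item for each $a\in A$, a vertex with neighborhood $\set a$,
  \item for each $(v,a')\in Q\times A'$, a vertex with neighborhood
    $\set{v,a'}$,
  \item for each $b\in[N]$, a vertex $b$ with neighborhood $Z_b$,
  \item a set $J$ of $k_\cH-(2m+1)q$ isolated vertices.
  \end{itemize}
  The set $D_\cH=Q\cup A\cup J$ dominates~$H$. It has size~$k_\cH$, and
  there are $d$ other vertices.

  We check that $\gamma(H)=k_\cH$. In a dominating set, a vertex outside
  $Q\cup A\cup A'\cup J$ can be replaced by any of its neighbors. So some
  minimum dominating set lies in $Q\cup A\cup A'\cup J$. It contains
  $A\cup J$, and it contains all of $Q$ or all of~$A'$. By~(W2) it also
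  contains at least $\card Q-q$ elements of~$Q$. In both cases its size is
  at least~$k_\cH$. Hence $H\in\cH$.

  Let $D$ be the union of $[m]\times(A\cup A')$, of $\set1\times J$, of the
  sets $X_b\times\set b$, and of $\set g\times D_\cH$ for all $g\notin[m]$.
  By~(W1), $D$ dominates $G\Box H$. Moreover,
  \begin{equation*}
    \card D-k_\cG k_\cH=2mq+\card J+\card X-k_\cH=\card X-q .
  \end{equation*}
  Every coordinate of $(G,H,D)$ is a constant or a coordinate of $(Z,X)$, so
  substituting into the certificate does not increase its degree.
\end{proof}

\subsection{Auxiliary Results}

The first lemma is a stable version of the argument in
Proposition~\ref{prop:linear}.

\begin{lemma}\label{lem:stable}
  Let $E$ be a set of size~$r$, and let $M\ge1$ and $0\le\eta\le1$. Let
  $\varphi$ be a polynomial of degree at most $w$ with $\card\varphi\le M$
  on all subsets of~$E$. Let $F$ be a vector valued function on the subsets
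  of size at most $w$ such that
  \begin{equation*}
    \card[\big]{\norm{F(Y)}^2-\varphi(Y)}\le\eta
    \quad\text{for $\card Y\le w$,}
    \qquad
    \norm{\widehat F(U)}\le\eta\quad\text{for $w/2<\card U\le w$.}
  \end{equation*}
  Then $T=\sum_{\card U\le w/2}\widehat F(U)$ satisfies
  $\card[\big]{\norm T^2-\varphi(E)}\le6M\,12^r\eta$.
\end{lemma}

\begin{proof}
  Let $F_0(Y)=\sum_{U\subseteq Y,\,\card U\le w/2}\widehat F(U)$. This is a
  polynomial of degree at most $w/2$, and $F_0(E)=T$. For $\card Y\le w$ we
  have $\norm{F_0(Y)-F(Y)}\le2^r\eta$ and $\norm{F(Y)}\le2M$. Therefore
  \begin{equation*}
    \card[\big]{\norm{F_0(Y)}^2-\varphi(Y)}
    \le2^r\eta\,(4M+2^r\eta)+\eta\le6M\,4^r\eta .
  \end{equation*}
  Now apply~\eqref{eq:extrapolate} to $\norm{F_0}^2-\varphi$.
\end{proof}

The second lemma shows that a bounded polynomial of low degree has very
small differences of high order between random elements of $A$ and of~$Q$.
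Its proof uses two standard tools of the polynomial method,
symmetrization~\cite{MP} and tensor products of signed measures that
annihilate polynomials of low degree; see for example~\cite{sherstov}. We
write $\delta_P$ for the unit mass at a set~$P$. A signed measure acts on
functions by summation, and its \emph{norm} is the sum of the absolute
values of its weights.

\begin{lemma}\label{lem:small}
  Let $1\le t\le q$ be an integer, and suppose that
  $\lambda=2^{t+2}/\floor{q/t}\le1$. Let $U\subseteq[N]$, and let $p$ be a
  vector of polynomials in $(Z_b)_{b\in U}$ of degree at most $\ell$ such
  that $\norm p^2\le M$ whenever all $Z_b$ are non-empty. Choose $a_b\in A$
  and $v_b\in Q$ for $b\in U$ independently and uniformly. Then
  \begin{equation*}
    \E\,\norm[\Big]{\Bigl(\bigotimes_{b\in U}
      \bigl(\delta_{\set{a_b}}-\delta_{\set{v_b}}\bigr)\Bigr)p}^2
    \le M\,10^{\card U}\lambda^{\card U-2\ell/t}.
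  \end{equation*}
\end{lemma}

\begin{proof}
  For $0\le r\le q$ let $P\subseteq A$ and $P'\subseteq Q$ be independent
  uniform subsets of size~$r$, and define a signed measure on pairs of
  subsets of $A\cup Q$ by
  \begin{equation*}
    \pi_r=\E\bigl[(\delta_P-\delta_{P'})\otimes(\delta_P-\delta_{P'})\bigr].
  \end{equation*}
  Then $\pi_0=0$. For $r\ge1$, the measure $\pi_r$ has norm at most $4$ and
  is supported on pairs of non-empty sets. The probability that $P$, or
  $P'$, contains a given set of size $i$ is a polynomial in $r$ of degree at
  most~$i$. So if $\psi$ is a polynomial of degree at most $t$ on pairs of
  sets, then $\pi_r(\psi)$ is a polynomial in $r$ of degree at most~$t$.

  Let $z=\floor{q/t}$, and let $L_0,\dots,L_t$ be the Lagrange basis
  polynomials for the nodes $0,z,\dots,tz$. For $i\ge1$ we have
  \begin{equation*}
    \card{L_i(1)}=\frac1{iz}\prod_{j\in[t]\setminus\set i}
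    \frac{jz-1}{\card{j-i}\,z}\le\frac1z\binom ti .
  \end{equation*}
  Hence $\pi'=\sum_{i=1}^tL_i(1)\pi_{iz}$ has norm at most~$\lambda$. The
  measure $\pi''=\pi_1-\pi'$ has norm at most $5$ and annihilates all
  polynomials of degree at most~$t$. Both are supported on pairs of
  non-empty sets.

  The expectation in the lemma equals $\pi_1^{\otimes U}(\Psi)$, where
  $\Psi(Z,Z')=\langle p(Z),p(Z')\rangle$. This polynomial has degree at
  most~$2\ell$, and $\card\Psi\le M$ if all sets are non-empty. Expand
  $(\pi'+\pi'')^{\otimes U}$ into $2^{\card U}$ terms. A term with more than
  $2\ell/t$ factors $\pi''$ annihilates~$\Psi$, because every monomial of
  $\Psi$ has degree at most $t$ in the variables of one of these factors.
  Every other term has norm at most
  $5^{\card U}\lambda^{\card U-2\ell/t}$.
\end{proof}

\subsection{Proof of the Lower Bound}

\begin{proposition}\label{prop:core}
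  Let $C_0$ be a sufficiently large absolute constant. Let
  $0<\beta\le1/2$, $q=\lceil\exp(C_0m^2/\beta)\rceil$ and $N\ge q^3$. Then
  no vector $s$ of polynomials of degree at most
  $\ell=\floor{(1-\beta)mN/2}$ satisfies $\norm s^2=\card X-q$ on~$W$.
\end{proposition}

\begin{proof}
  Suppose that $s$ exists. Then $\norm s^2\le mN$ on~$W$. Put
  \begin{equation*}
    n=\floor*{\frac{\beta N}{3}},\qquad
    u=\floor*{\frac{n}{4m}},\qquad
    t=\Bigl\lceil\frac{100m^2}{\beta}\Bigr\rceil,\qquad
    R=\exp(mN),
  \end{equation*}
  and let $\lambda$ be as in Lemma~\ref{lem:small}. For large $C_0$ we have
  $n\ge32m^2q^2$, $u\ge\beta N/(16m)$ and
  $\lambda\le\exp(-C_0m^2/(2\beta))$. It follows that
  $u/2-2\ell/t\ge\beta N/(50m)$, and so
  \begin{equation}\label{eq:gain}
    \lambda^{u/2-2\ell/t}\le R^{-C_0/100}\le R^{-26}.
  \end{equation}
  We will use Lemma~\ref{lem:stable} with $M=mN$ and $r\le mN$. Its error
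  bound is then at most~$R^4\eta$.

  \medskip\noindent\emph{Step 1: Choosing labels.}
  We will choose a label $a_b\in A$ for every $b\in[N]$. For every set
  $B\subseteq[N]$ of size $n$ we will also choose a family
  $v^B=(v^B_b)_{b\in B}$ of labels in~$Q$. In the rest of the proof, $B$ and
  $B'$ always denote subsets of $[N]$ of size~$n$. Call $v^B$
  \emph{balanced} if every element of $Q$ occurs in it at least $n/(4mq)$
  times. By the choice of~$u$, a balanced family has the following property:
  \begin{equation}\label{eq:cover}
    \text{if $\card{U\cap B}\le u$, then $\set{v^B_b\colon b\in B\setminus U}$
      misses at most $q$ elements of $Q$.}
  \end{equation}

  For disjoint $B$, $B'$, for any $X$ and for $Y\subseteq B\cup B'$, define
  \begin{equation*}
    F_{B,B',X}(Y)=s(Z,X),\qquad\text{where}\quad
    Z_b=\begin{cases}
      \set{v^B_b} & \text{if $b\in B\setminus Y$,}\\
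      \set{v^{B'}_b} & \text{if $b\in B'\setminus Y$,}\\
      \set{a_b} & \text{otherwise.}
    \end{cases}
  \end{equation*}
  Note that $F_{B,B',X}=F_{B',B,X}$. We claim that the labels can be chosen
  so that all $v^B$ are balanced and
  \begin{equation}\label{eq:tiny}
    \norm{\widehat F_{B,B',X}(U)}\le R^{-10}
  \end{equation}
  whenever $U\subseteq B\cup B'\subseteq\supp X$, $\card U>u/2$ and
  $\card{U\cap B}\le u$.

  First choose all labels independently and uniformly, and fix such a tuple
  $(B,B',X,U)$. Let $\mathcal E$ be the event that
  $\set{v^B_b\colon b\in B\setminus U}$ misses at most $q$ elements of~$Q$.
  It depends only on labels with index $b\notin U$. Fix these labels so that
  $\mathcal E$ holds. For $Y\subseteq U$, this fixes the sets $Z_b$ with
  $b\notin U$. Now every choice of non-empty sets $Z_b$, $b\in U$, gives a
  point of~$W$: condition~(W1) holds because $B\cup B'\subseteq\supp X$,
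  and~(W2) holds because of~$\mathcal E$. So Lemma~\ref{lem:small} applies,
  and with~\eqref{eq:gain} it gives
  \begin{equation*}
    \E\bigl[\norm{\widehat F_{B,B',X}(U)}^2\,\mathbf 1_{\mathcal E}\bigr]
    \le mN\,10^N R^{-26}.
  \end{equation*}

  By Chebyshev's inequality and a union bound, $v^B$ is unbalanced with
  probability at most $4\card Q^2/n\le1/2$. Now condition on all families
  being balanced. The families are independent, and $F_{B,B',X}$ involves
  only two of them. Also, $\mathcal E$ holds if $v^B$ is balanced,
  by~\eqref{eq:cover}. Hence the conditional expectation of
  $\norm{\widehat F_{B,B',X}(U)}^2$ is at most $4mN\,10^NR^{-26}$. There are
  at most $2^{mN}5^N$ tuples, and $4mN\,2^{mN}50^N\le R^6$. So for some
  choice of labels with balanced families, the sum of these squared norms
  over all tuples is at most~$R^{-20}$. This proves the claim, and we fix
  such a choice.

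  \medskip\noindent\emph{Step 2: Extending in the edge variables.}
  For $Y\subseteq B$ let $F_{B,X}(Y)=F_{B,B',X}(Y\cup B')$. This does not
  depend on the set $B'$ disjoint from~$B$, and M\"obius inversion gives
  \begin{equation}\label{eq:marginal}
    \widehat F_{B,X}(U)=\sum_{U'\subseteq B'}\widehat F_{B,B',X}(U\cup U')
    \qquad\text{for $U\subseteq B$.}
  \end{equation}
  Define
  \begin{equation}\label{eq:T}
    T_B(X)=\sum_{\substack{U\subseteq B\\ \card U\le u/2}}\widehat F_{B,X}(U)
    =\sum_{\substack{U\subseteq B\cup B'\\ \card{U\cap B}\le u/2}}
    \widehat F_{B,B',X}(U).
  \end{equation}
  For fixed $B$, this is a linear combination of vectors $s(Z,X)$ in which
  neither the coefficients nor the families $Z$ depend on~$X$. So $T_B$ is a
  polynomial in $X$ of degree at most~$\ell$.

  Let $\card{\supp X}\ge3n$. We claim that for all $B,B'\subseteq\supp X$,
  disjoint or not,
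  \begin{align}
    \card[\big]{\norm{T_B(X)}^2-(\card X-q)}&\le R^{-5},\label{eq:norm}\\
    \norm{T_B(X)-T_{B'}(X)}&\le R^{-8}.\label{eq:canonical}
  \end{align}
  For $Y\subseteq B$ with $\card Y\le u$, the point that defines
  $F_{B,X}(Y)$ lies in $W$ by~\eqref{eq:cover}. Thus
  $\norm{F_{B,X}(Y)}^2=\card X-q$. Using~\eqref{eq:marginal} with a subset
  of $\supp X$ disjoint from~$B$, we get from~\eqref{eq:tiny} that
  $\norm{\widehat F_{B,X}(U)}\le R^{-9}$ for $u/2<\card U\le u$. Now
  Lemma~\ref{lem:stable}, with $E=B$, $w=u$ and the constant
  $\varphi=\card X-q$, gives~\eqref{eq:norm}.

  For~\eqref{eq:canonical}, first let $B$ and $B'$ be disjoint.
  By~\eqref{eq:T}, the difference $T_B(X)-T_{B'}(X)$ is a signed sum of
  those $\widehat F_{B,B',X}(U)$ for which exactly one of $\card{U\cap B}$
  and $\card{U\cap B'}$ is at most~$u/2$. Each of them
  satisfies~\eqref{eq:tiny}, possibly with $B$ and $B'$ exchanged. So the
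  difference has norm at most $4^nR^{-10}\le R^{-9}$. If $B$ and $B'$
  intersect, compare both with a third subset of $\supp X$ that is disjoint
  from them. It exists because $\card{\supp X}\ge3n$.

  \medskip\noindent\emph{Step 3: Extending in the vertex variables.}
  Let $E=[m]\times[N]$. For $Y\subseteq E$ define $X^Y$ by
  $X^Y_b=\set{g\in[m]\colon(g,b)\notin Y}$. If $\card Y\le2\ell$, then at
  most $2\ell/m\le(1-\beta)N$ of these sets are empty, so
  $\card{\supp X^Y}\ge3n$. For each such $Y$ choose a set
  $B(Y)\subseteq\supp X^Y$ of size $n$ and put
  \begin{equation*}
    F(Y)=T_{B(Y)}(X^Y).
  \end{equation*}
  Let $\varphi(Y)=\card{X^Y}-q=mN-\card Y-q$. By~\eqref{eq:norm} we have
  $\card[\big]{\norm{F(Y)}^2-\varphi(Y)}\le R^{-5}$ for $\card Y\le2\ell$.

  Let $U\subseteq E$ with $\ell<\card U\le2\ell$. For $Y\subseteq U$ we have
  $B(U)\subseteq\supp X^Y$, so~\eqref{eq:canonical} gives
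  $\norm{F(Y)-T_{B(U)}(X^Y)}\le R^{-8}$. The function
  $Y\mapsto T_{B(U)}(X^Y)$ has degree at most~$\ell$, so its M\"obius
  coefficient at $U$ vanishes. Hence
  $\norm{\widehat F(U)}\le2^{mN}R^{-8}\le R^{-5}$.

  Lemma~\ref{lem:stable} with $w=2\ell$ now yields a vector $T$ with
  $\card[\big]{\norm T^2-\varphi(E)}\le R^{-1}<1$. This is impossible,
  because $\varphi(E)=-q\le-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
  Let $\beta=\varepsilon/2$, and let $q$ be as in
  Proposition~\ref{prop:core}. If $C$ is large enough, the hypothesis gives
  $\min\set{k_\cH,d}\ge2q^3$. Put $N=d-2q-2mq^2$. Since $q\ge2m/\beta$, we
  have $N\ge(1-\beta)d\ge q^3$ and $k_\cH\ge(2m+1)q$.
  Lemma~\ref{lem:embedding} and Proposition~\ref{prop:core} give
  \begin{equation*}
    \lmin>(1-\beta)\,\frac{mN}{2}\ge(1-\beta)^2\,\frac{md}{2}
    \ge(1-\varepsilon)\,\frac{(c+1)d}{2}. \qedhere
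  \end{equation*}
\end{proof}

Together with Theorems~\ref{thm:czero} and~\ref{thm:cone}, this also gives
the asymptotic formula in part~(c) and completes the proof of
Theorem~\ref{thm:main}.

\begin{remark}
  Take $k_\cG=1$, $k_\cH=n_\cH/2$ and
  $n_\cG=\floor{\sqrt{(\log k_\cH)/(2C)}}$. Then Theorem~\ref{thm:main},
  with $\varepsilon=1/2$, gives $\lmin=\Theta(n_\cH\sqrt{\log n_\cH})$. So
  no upper bound that is linear in $n_\cG+n_\cH$ holds for all classes that
  have a certificate.
\end{remark}

\section{Conclusions and Future Work}\label{sec:conc}

\subsection{Conclusions}

Whenever a certificate exists, there is one of degree $O((c+1)(d+1))$. This
order of magnitude is exact once $k_\cH$ and $d$ are large in terms of~$c$.
The leading constant is determined for $k_\cG=1$ and for $c\le1$, and the
exact degree for $k_\cG=n_\cG$ and for $k_\cG=k_\cH=1$. For fixed domination
numbers and growing orders, Theorem~\ref{thm:small} gives the much smaller
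value $(n_\cG+n_\cH)/2+O(1)$. Like the results of~\cite{GKMW,GS}, ours
concern the certificates. They do not establish Vizing's inequality for any
new pair of graphs.

\subsection{Future Work}

For fixed $c\ge2$ and $k_\cG\ge2$, our bounds leave the asymptotic ratio of
a finite $\lmin$ to $d$ between $(c+1)/2$ and $(3c+4)/2$. The order of
magnitude is also open between the ranges of Theorem~\ref{thm:small} and
Theorem~\ref{thm:main}(b), for example when $k_\cG=1$ and both $k_\cH$ and
$d$ are large fixed powers of~$n_\cG$. Finally, for $c=d=1$ we have shown
that $\lmin\in\set{2,3}$, and we do not know which value is taken for large
orders.

\end{document}
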